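\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title[Normal Bundles on General and Smooth Hypersurfaces]{Normal Bundles of Rational Normal Curves on General and on Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L. Mioranci listed the splitting types that occur for the normal bundle of a rational normal curve of degree $e\ge 2$ on some hypersurface of degree $d$ in $\P^n$ that is smooth along the curve. For $d\ge 5$ and characteristic zero, we decide which of them occur on the \emph{general} hypersurface: a splitting type occurs exactly when its dimension count is nonnegative. For all $d\ge 2$, we decide which of them occur on a \emph{smooth} hypersurface. For $d=2$, we also find the dimension of each splitting locus and the exact minimal corank of the quadrics in it.
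\end{abstract}

\maketitle

\section{Introduction}

The way a smooth rational curve moves inside a variety is governed by its normal bundle, which is a direct sum of line bundles. Finding the sums that occur on a given variety, and the dimensions of the corresponding families of curves, is one of the problems raised in the survey \cite{CLV}. We consider it for rational normal curves on hypersurfaces. The base field $K$ is algebraically closed of characteristic $0$, and $n\ge 3$, $d\ge 2$, $2\le e\le n$.

Let $C\subset \P^n$ be a rational normal curve of degree $e$, and let $E=\bigoplus_{i=1}^{n-2}\cO(a_i)$. L. Mioranci \cite[Theorems 1.1 and 1.5]{M} proves that $E\cong N_{C/X}$ for some degree $d$ hypersurface $X$, smooth along $C$, if and only if $\sum a_i=e(n+1-d)-2$ and $E$ has one of the following two forms:
\begin{enumerate}[label=(\Roman*)]
\item all $a_i\le e+2$, and at most $e-2$ of the $a_i$ exceed $e$;
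\item $e-1$ of the $a_i$ equal $e+2$, the others are at most $e$, and $n\ge e+2$.
\end{enumerate}
We call such a bundle \emph{admissible}. Let $z$ be the number of $a_i$ equal to $e+2$, and set
\[ \tau(E)=h^1(E^*\otimes E)-(n-e)z,\qquad \rho(E)=e(n+1-d)+n-4-\tau(E). \]
Thus $\rho(E)=\chi(E)-\tau(E)$. Let $\Sigma_E\subset H^0(\cI_C(d))$ be the locus of forms defining a hypersurface that is smooth along $C$ with normal bundle $E$. For $d\ge 3$, it has codimension $\tau(E)$ by \cite[Corollary 1.4]{M}. For a fixed smooth hypersurface $X$, define
\[ R_E(X)=\{\,C'\subset X \text{ a rational normal curve of degree } e \mid N_{C'/X}\cong E\,\}. \]

For $d\ge3$ and $X$ general, Mioranci's count implies that $R_E(X)$ is either empty or of dimension $\rho(E)$. It does not say which, because the hypersurfaces built in \cite{M} depend on $E$. For lines, H. Larson \cite[Theorem 1.2]{L} shows that a splitting type appears on the general hypersurface whenever its dimension count is nonnegative. For $e\ge 2$, curves with balanced normal bundle are obtained by I. Coskun and E. Riedl \cite{CR} on general Fano hypersurfaces, and by Z. Ran \cite[Lemma 7]{R} in the case of conics with $d\le (3n-2)/2$. Our main result covers every splitting type.

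\begin{theorem}\label{intro1} (cf. Theorem \ref{general})
Let $X\subset\P^n$ be a general hypersurface of degree $d\ge 5$, and let $E$ be admissible. Then $R_E(X)$ is nonempty if and only if $\rho(E)\ge 0$. In that case it is smooth of pure dimension $\rho(E)$.
\end{theorem}

For instance, the twisted cubics on a general quintic in $\P^6$ have exactly seven splitting types:
\begin{gather*}
(1,1,1,1),\ (2,1,1,0),\ (2,2,0,0),\ (2,2,1,-1),\\ (3,1,0,0),\ (3,1,1,-1),\ (3,2,0,-1).
\end{gather*}
They form families of dimensions $8,7,4,3,3,1,0$ respectively.

One can also ask which types occur on at least one smooth hypersurface. For $d\ge 4$, all admissible types do \cite[Corollary 1.2]{M}. We settle the two remaining degrees. For cubics there are six exceptions.

\begin{theorem}\label{intro2} (cf. Theorem \ref{cubics})
Let $d=3$. An admissible $E$ is the normal bundle of $C$ on a smooth cubic if and only if it is none of the following:
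\begin{enumerate}[label=(\alph*)]
\item $\cO(4)\oplus\cO(-2)$, with $(e,n)=(2,4)$;
\item $\cO(5)^2\oplus\cO(-3)$, with $(e,n)=(3,5)$;
\item $\cO(5)^2\oplus\cO(a)\oplus\cO(-a)$ for $0\le a\le 3$, with $(e,n)=(3,6)$.
\end{enumerate}
\end{theorem}

For quadrics, \cite{M} leaves the dimension of $\Sigma_E$ open and gives an upper estimate for the minimal corank. We compute both numbers. The second computation also corrects that estimate when $e<n$ (Remark \ref{correction}).

\begin{theorem}\label{intro3} (cf. Theorems \ref{quaddim} and \ref{quadrank})
Let $d=2$, and let $E$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item $\Sigma_E$ is smooth and irreducible of codimension $\tau(E)-\binom z2$.
\item The minimal corank of a quadric in $\Sigma_E$ is $\sum_i\max(0,e-1-a_i)$.
\item For a smooth quadric $X$, the locus $R_E(X)$ is nonempty if and only if all $a_i\ge e-1$. It is then smooth of pure dimension $\rho(E)+\binom z2$.
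\end{enumerate}
\end{theorem}

The statement of Theorem \ref{intro1} is false for $d=2$, by (c), and for $d=3$, by Example \ref{plane}. We do not know whether it holds for $d=4$, and we do not classify the types on the general cubic.

\medskip
\noindent\textbf{Organization of the paper.} Section 2 fixes notation and describes the tangent spaces of the splitting loci. Theorem \ref{intro1} is proved in Section 3. Sections 4 and 5 treat cubics and quadrics, and do not depend on Section 3.

\section{Preliminaries}

\subsection{Rational normal curves}
Write $S_k=H^0(\cO_{\P^1}(k))$ for the forms of degree $k$ in $s,t$, and put $c=n-e$. We parametrize $C$ by $\nu(x)=(1,x,\dots,x^e,0,\dots,0)$, where $x=t/s$, and denote its span by $\Lambda$. Formulas written in affine coordinates are to be homogenized. By \cite[Corollary 2.6]{CR},
\[ N:=N_{C/\P^n}=N_1\oplus N_2,\qquad N_1=N_{C/\Lambda}\cong\cO(e+2)^{e-1},\qquad N_2\cong\cO(e)^c. \]

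Let $L=\cO_{\P^1}(de)$. The differential along $C$ defines a linear map
\[ \phi:H^0(\cI_C(d))\to\Hom(N,L),\qquad F\mapsto\psi_F. \]
The hypersurface $X=V(F)$ is smooth along $C$ exactly when $\psi_F$ is surjective, and then $N_{C/X}=\ker\psi_F$.

\begin{theorem}\label{onto} \cite[Theorem 3.1]{CR}
The map $\phi$ is surjective for $d\ge 3$.
\end{theorem}

A hyperplane of $\Lambda$ is a polynomial of degree at most $e$ in a variable $y$. It contains the tangent line at $\nu(x)$ if and only if it is divisible by $(x-y)^2$. Hence $N_1^*(e)\cong S_{e-2}\otimes\cO(-2)$, and $\psi_F|_{N_1}$ is the tensor $\Psi\in S_{(d-1)e-2}\otimes S_{e-2}$ given by
\begin{equation}\label{Psi}
dF_{\nu(x)}(\nu(y))=(x-y)^2\,\Psi(x,y).
\end{equation}

\subsection{Splitting loci}
Let $E$ be admissible, and let $\Phi_E\subset\Hom(N,L)$ be the locally closed subvariety of surjections with kernel isomorphic to $E$. Then $\Sigma_E=\phi^{-1}(\Phi_E)$. Given an exact sequence
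\begin{equation}\label{seq}
0\longrightarrow E\overset{\iota}{\longrightarrow}N\overset{\psi}{\longrightarrow}L\longrightarrow 0,
\end{equation}
let $J_k=\psi(H^0(N(-k)))\subset S_{de-k}$, and let $\gamma_k$ be its codimension. The space $W=J_{e+2}$ is spanned by the entries of $\psi|_{N_1}$. From the twists of \eqref{seq},
\begin{equation}\label{J}
\dim W=e-1-z,\qquad J_{e+1}=S_1W,\qquad \gamma_k=h^1(E(-k))\ \text{ for }k\le e+1.
\end{equation}
Moreover, $J_e$ is base point free, and $J_k=S_{e-k}J_e$ for $k\le e$. Put
\[ T=\Hom(E,L)/\psi\Hom(E,N)=\bigoplus_i S_{de-a_i}/J_{a_i}. \]
The restriction $\Hom(N,L)\to\Hom(E,L)$ is surjective because $H^1(\cO)=0$. It induces a surjection $\pi:\Hom(N,L)\to T$.

The next lemma is essentially \cite[Proposition 3.3]{M}; see also \cite[Section 2]{CR}. We give a proof because we need the tangent space, and also the case $d=2$.

\begin{lemma}\label{tangent}
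$\Phi_E$ is smooth and irreducible, its tangent space at $\psi$ is $\ker\pi$, and $\dim T=\sum_i\gamma_{a_i}=\tau(E)$.
\end{lemma}
\begin{proof}
The pairs $(\iota,\psi)$ making \eqref{seq} exact form a $K^*$-bundle $P$ over the open set of subbundle embeddings in $\Hom(E,N)$. So $P$ is smooth and irreducible. Its tangent space is given by $\dot\psi\iota+\psi\dot\iota=0$. The spaces $\Hom(E,\ker\psi)$ have constant dimension on $\Phi_E$, so they form a vector bundle, and $P$ is an open subset of this bundle that meets every fiber. Thus $P\to\Phi_E$ is smooth and surjective, which gives the first two claims.

Since $H^1(E^*\otimes L)=0$, applying $\Hom(E,-)$ to \eqref{seq} gives $\dim T=h^1(E^*\otimes E)-h^1(E^*\otimes N)$. The last term equals $cz$.
\end{proof}

A matrix $A\in\mathfrak{gl}_{n+1}$ acts on forms as a derivation. It has a normal component $v_A\in H^0(N)$, with $(AF)|_C=\psi_F(v_A)$ for every form $F$ vanishing on $C$. By the Euler sequence and the linear normality of $C$, the map $A\mapsto v_A$ is onto $H^0(N)$.

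\begin{lemma}\label{fibers}
Suppose $\Sigma_E$ is smooth and irreducible of codimension $m$ in $H^0(\cI_C(d))$. For general $X$, the locus $R_E(X)$ is empty or smooth of pure dimension $\chi(E)-m$. It is nonempty exactly when $\GL_{n+1}\cdot\Sigma_E$ is dense in $H^0(\cO_{\P^n}(d))$.
\end{lemma}
\begin{proof}
The rational normal curves of degree $e$ form one orbit of $\GL_{n+1}$, of dimension $h^0(N)$. The translates of $\{C\}\times\Sigma_E$ form a fiber bundle over this orbit. Its total space is smooth and irreducible of dimension
\[ h^0(N)+h^0(\cO_{\P^n}(d))-h^0(L)-m=h^0(\cO_{\P^n}(d))+\chi(E)-m. \]
Apply generic smoothness to its projection to $H^0(\cO_{\P^n}(d))$.
\end{proof}

\section{General Hypersurfaces of Degree at Least 5}

\begin{theorem}\label{general}
If $d\ge5$ and $E$ is admissible with $\rho(E)\ge0$, then $\GL_{n+1}\cdot\Sigma_E$ is dense in $H^0(\cO_{\P^n}(d))$.
\end{theorem}

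By Theorem \ref{onto} and Lemmas \ref{tangent} and \ref{fibers}, this implies Theorem \ref{intro1}. We keep its hypotheses for the whole section. We write $\tau=\tau(E)$ and order the summands so that $a_1\le\dots\le a_{n-2}$. We denote by $E_{\ge k}$ the sum of the summands of degree at least $k$, and set $E_{>e}=E_{\ge e+1}$.

\begin{lemma}\label{numerics}
If $a_i>e$, then $\gamma_{a_i}\ge a_i+1+e$. Also $-1\le a_1<e$, so $H^1(E)=0$ and $h^0(E)\ge\tau$.
\end{lemma}
\begin{proof}
By \eqref{J}, $\gamma_{e+1}\ge(d-1)e-2(e-1)\ge 2e+2$. If $z\ge1$, then $\gamma_{e+2}=(d-2)e+z\ge 2e+3$. This is the first claim.

Suppose $a_1\le-2$. For $a_i\le e$ we get $\gamma_{a_i}\ge h^1(\cO(a_1-a_i))\ge a_i+1$, and the last inequality is strict for $i=1$. Summing over all $i$ gives $\tau>\chi(E)$, a contradiction. Finally, $a_1<e$ because $\sum(e-a_i)=(d-3)e+2>0$.
\end{proof}

\subsection{Reduction to a maximal rank problem}
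As in Larson's treatment of lines \cite[Section 4]{L}, the problem is controlled by the second derivatives of $F$ along the curve. Let
\[ \cG=H^0(\Sym^2N^*\otimes L) \]
be the space of symmetric bilinear forms on $N$ with values in $L$. Given \eqref{seq}, we regard $E$ as a subbundle of $N$, and each $g\in\cG$ defines a linear map
\[ \mu_g:H^0(E)\to T,\qquad v\mapsto\pi(g(v,\cdot)). \]

\begin{proposition}\label{maxrank}
For general $\iota$ and general $g$, the map $\mu_g$ is surjective.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}, assuming Proposition \ref{maxrank}]
Take $\iota$, $\psi$ and $g$ as in the proposition, and $F$ with $\psi_F=\psi$. Choose a linear map $v\mapsto A_v$ from $H^0(E)$ to $\mathfrak{gl}_{n+1}$ such that $A_v$ has normal component $v$. Then $A_vF$ vanishes on $C$, so we can define
\[ \kappa_F:H^0(E)\to T,\qquad v\mapsto\pi\phi(A_vF). \]
The differential of $\GL_{n+1}\times\Sigma_E\to H^0(\cO_{\P^n}(d))$ at $(1,F)$ has image $\mathfrak{gl}_{n+1}F+\ker(\pi\phi)$. Since $H^1(E)=0$, the space $\mathfrak{gl}_{n+1}F$ restricts onto $H^0(L)$. So the differential is surjective if $\kappa_F$ is.

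Let $F_1,F_2$ be forms of degrees $d-2$ and $2$ vanishing on $C$. Then $\phi(F_1F_2)=0$ and
\[ \phi(A_v(F_1F_2))=\psi_{F_1}(v)\psi_{F_2}+\psi_{F_2}(v)\psi_{F_1}. \]
This is the contraction with $v$ of the symmetric product of $\psi_{F_1}$ and $\psi_{F_2}$.

These products span $\cG$. Indeed, by Theorem \ref{onto}, the $\psi_{F_1}$ fill
\[ \Hom(N,\cO((d-2)e))=\Hom(N,\cO((d-3)e))\cdot S_e, \]
where we use $(d-3)e\ge e+2$. The ideal of $C$ is generated in degrees at most $2$, so by the same theorem the spaces $S_e\psi_{F_2}$ span $\Hom(N,\cO(3e))$. The products therefore span $\Hom(N,\cO((d-3)e))\cdot\Hom(N,\cO(3e))=\cG$.

Consequently there is $G\in\ker\phi$ with $\kappa_{F+\alpha G}=\kappa_F+\alpha\mu_g$ for all $\alpha\in K$. The form $F+\alpha G$ lies in $\Sigma_E$, and $\kappa_F+\alpha\mu_g$ is surjective for general $\alpha$.
\end{proof}

We prove Proposition \ref{maxrank} by counting the pairs $(g,v)$ with $\mu_g(v)=0$, a standard method for linear spaces of matrices (compare \cite{Eis}). The count would be immediate if $g\mapsto\mu_g(v)$ were surjective for all $v\ne0$. Surjectivity can fail for two reasons: $v$ may have zeros, or the quotient of $N$ by the line subbundle containing $v$ may be very unbalanced. We estimate the two contributions in turn.

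\subsection{The contribution of the zeros}

\begin{lemma}\label{quotient}
Let $a=a_1$ and $E'=\bigoplus_{i\ge2}\cO(a_i)$. For general $\iota$, both summands of the rank two bundle $Q=N/\iota(E')$ have degree greater than $a+e$.
\end{lemma}
\begin{proof}
The condition is open, so one example suffices. We use the bidiagonal matrices of \cite{M}, with the columns in a suitable order.

Map $\cO(e+2)^z$ isomorphically onto $z$ summands of $N_1$. Let $m_0\ge\dots\ge m_l$ be the degrees of the remaining summands of $N$, and $b_1\ge\dots\ge b_{l-1}$ those of the remaining summands of $E'$. Let $u$ be the number of $b_j$ equal to $e+1$, and put
\[ q_k=m_0+\sum_{j=1}^k(m_j-b_j),\qquad 0\le k\le l-1. \]
Admissibility gives $b_j\le m_j$ and $q_u\le 2e$. Also $q_k-q_{k-1}\le e+2-a$, and $q_{l-1}=de+a-m_l>a+e$. So the least $k\ge u$ with $q_k>a+e$ exists, and it satisfies $q_k\le 2e+2$.

Let $(b'_1,\dots,b'_l)=(b_1,\dots,b_k,a,b_{k+1},\dots,b_{l-1})$, and map
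\[ \cO(b'_j)\to\cO(m_{j-1})\oplus\cO(m_j)\quad\text{by}\quad\big(t^{m_{j-1}-b'_j},\,-s^{m_j-b'_j}\big). \]
The exponents are nonnegative since $k\ge u$. The resulting matrix has full rank wherever $s\ne0$ or $t\ne0$, so it defines a subbundle embedding. Deleting column $k+1$ leaves a block diagonal matrix. Hence $Q\cong\cO(q_k)\oplus\cO(de+a-q_k)$, and $de+a-q_k\ge a+3e-2>a+e$.
\end{proof}

For an effective divisor $D$ of degree $\delta$ on $\P^1$, let $r_i(D)$ be the number of independent conditions that $D$ imposes on $J_{a_i}$, and set
\[ \lambda(D)=\sum_i(\delta-r_i(D)). \]

\begin{lemma}\label{local}
For general $\iota$ and every $D$ of degree $\delta\le e+2$, the subspace $\pi(\Hom(N,L(-D)))$ has codimension at most $\lambda(D)$ in $T$.
\end{lemma}
\begin{proof}
The quotient of $T$ by this subspace embeds in the cokernel of the restriction map
\[ \ker\pi\longrightarrow H^0((N^*\otimes L)|_D). \]
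By \eqref{J} we have $\gamma_{a_1}=0$, so $\ker\pi$ contains $\Hom(Q,L)$. By Lemma \ref{quotient}, the summands of $Q^*\otimes L\cong Q(-a_1)$ have degree at least $e+1\ge\delta-1$. The image of $\ker\pi$ therefore contains $H^0((Q^*\otimes L)|_D)$.

In particular, this image contains $H^0(\cO_D)\psi$, which is the kernel of the surjection $H^0((N^*\otimes L)|_D)\to H^0((E^*\otimes L)|_D)$. So the cokernel can be computed after restricting to $E$. The image of $\ker\pi$ in $\Hom(E,L)$ is $\bigoplus J_{a_i}$, and the cokernel has dimension $\lambda(D)$.
\end{proof}

\begin{lemma}\label{divisors}
Fix $i$, $r$, and $0\le\delta\le a_i$. Let $\Delta$ be the set of effective divisors $D$ of degree $\delta$ such that $r_i(D)=r$ and some nonzero form in $J_{a_i}$ vanishes on $D$. Then $\dim\Delta\le r$, and every $D\in\Delta$ satisfies
\[ \lambda(D)\le h^0(E)-h^0(E(-\delta))-r. \]
\end{lemma}
\begin{proof}
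For $D\in\Delta$, choose a set $\Gamma$ of at most $r$ points in the support of $D$ that imposes the same conditions on $J_{a_i}$ as the whole support. The forms in $J_{a_i}$ vanishing on $\Gamma$ make up a nonzero linear system, whose finite base locus contains the support of $D$. Thus $\Gamma$ determines $D$ up to finitely many choices, and $\dim\Delta\le r$.

Next, $\delta-r_j(D)\le\min(\delta,a_j+1)$ for every $j$. This is clear if $a_j+1\ge\delta$. Otherwise $a_j\le\delta-2\le e$, and $J_{a_j}$ contains $fS_{e-a_j}$ for some $f\in J_e$ with no zeros on $D$. Then $r_j(D)\ge\min(\delta,e+1-a_j)$, and the inequality follows from $\delta\le e+2$ and $a_j\ge-1$.

For $j=i$ we have $\delta-r_i(D)=\min(\delta,a_i+1)-r$. Now sum over $j$, using $\sum_j\min(\delta,a_j+1)=h^0(E)-h^0(E(-\delta))$.
\end{proof}

\subsection{The contribution of the quotient bundle}
For $\delta\ge0$ and a nowhere vanishing section $w\in H^0(E(-\delta))$, let $B$ be the quotient of $N$ by the subbundle $\iota w:\cO(\delta)\to N$. Define
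\[ \eta(w)=h^1(\Sym^2B^*\otimes L). \]

\begin{lemma}\label{global}
Suppose $H^0(E)\ne0$.
\begin{enumerate}[label=(\alph*)]
\item If $\eta(w)>0$, then $\delta\le1$ and $\eta(w)\le4$.
\item For general $\iota$ and all $\delta,k\ge0$, the nowhere vanishing sections $w\notin H^0(E_{>e}(-\delta))$ with $\eta(w)=k$ have codimension at least $k$ in $H^0(E(-\delta))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\chi(E)=e(n+1-d)+n-4$ is positive, we have $n\ge5$.

(a) Write $B=\bigoplus\cO(b_j)$ with $b_1\ge b_2\ge\cdots$. A rank three subbundle of $N$ has degree at most $3e+2(e-1)<de$, so $b_1+b_2<de$. Thus only the summand $\cO(de-2b_1)$ contributes to $\eta(w)$. Let $M\subset N$ be the preimage of $\cO(b_1)$. It has rank two and contains the image of $\iota w$. If $\eta(w)>0$, then
\begin{equation}\label{eta}
\eta(w)=2\deg M-2\delta-de-1.
\end{equation}

If $e=2$, then $\deg M\le6$, and \eqref{eta} forces $d=5$, $\delta=0$, $\deg M=6$ and $\eta(w)=1$. In this case $M\supset N_1$ and $M/N_1\cong\cO(2)$, so the components of $\iota w$ in $N_2$ are proportional.

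If $e\ge3$, then \eqref{eta} forces $\deg M>2e+2$, and hence $M\subset N_1$. As $\deg M\le2e+4$, we get $\eta(w)\le7-e-2\delta$. This proves (a).

We record one more consequence for $e\ge3$. If $\deg M=2e+4$, then $M\cong\cO(e+2)^2$, so the components of $\iota w$ in $N_1$ span a space of dimension at most $2$. If $\deg M<2e+4$, then $M\neq N_1$, and \eqref{eta} forces $e=4$ and $\eta(w)=1$.

(b) We may assume $k\ge1$ and $\delta\le1$. By the theorem on fiber dimensions, it is enough to show that the pairs $(\iota,w)$ in question have codimension at least $k$ in $\Hom(E,N)\times H^0(E(-\delta))$.

Fix a nowhere vanishing $w\notin H^0(E_{>e}(-\delta))$. Let $U_m\subset S_{m-\delta}$ be the image of $\Hom(E,\cO(m))$ under evaluation at $w$, and put $u_m=\dim U_m$. The linear map $\iota\mapsto\iota w$ sends $\Hom(E,N)$ onto $U_{e+2}^{e-1}\oplus U_e^c$. The assumption on $w$ gives $u_e\ge1$. The space $U_{e+2}$ is base point free and contains $fS_2$ for a nonzero $f\in U_e$ of positive degree, so $u_{e+2}\ge4$.

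The vanishing of the $N_2$-components of $\iota w$ is a condition of codimension $cu_e$ on $\iota$. The independent condition that the $N_1$-components span a space of dimension at most $2$ has codimension $(e-3)(u_{e+2}-2)\ge2(e-3)$, when $e\ge3$. We distinguish four cases.

\emph{Case $e\ge5$.} Both conditions must hold, so the codimension is at least $4\ge k$.

\emph{Case $e=4$.} Here $c\ge1$ and $k\le3$. If $k=1$, the first condition suffices. Otherwise both conditions hold, and the codimension is at least $3$.

\emph{Case $e=3$.} Here $c\ge2$, and $w$ takes values in $E\cap N_1$. If $E_{>e}\ne0$, then $E\cap N_1=E_{>e}$: either both equal $N_1$, or both are the same line subbundle. This contradicts the assumption on $w$. So $E_{>e}=0$ and $U_e$ is base point free. The codimension is at least $cu_e\ge4$.

\emph{Case $e=2$.} Here $k=1$, $\delta=0$, $d=5$ and $c\ge3$, so we only need to exclude the general pair $(\iota,w)$. A general $w$ has $u_2\ge2$ if $E$ has a summand $\cO$, $\cO(1)$ or $\cO(2)^2$. In that case the $N_2$-components of $\iota w$ are not proportional for general $\iota$. If $E$ has no such summand but has a nowhere vanishing section, then $E_{\ge0}=\cO(4)\oplus\cO(2)$. This gives $8=\chi(E)=3n-12$, which is impossible.
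\end{proof}

\subsection{Dimension count}

\begin{proof}[Proof of Proposition \ref{maxrank}]
Put $h=h^0(E)$. If $h=0$, then $T=0$ by Lemma \ref{numerics}. So assume $h>0$, and take $\iota$ general.

The bundle $\Sym^2N^*\otimes L$ is globally generated. Hence there is a dense open set $\cG^\circ\subset\cG$ of forms whose restriction to each $E_{\ge\delta}$ is generically nondegenerate. Let
\[ Z=\{(g,v)\in\cG^\circ\times H^0(E)\mid\mu_g(v)=0\}. \]
It suffices to prove $\dim Z\le\dim\cG+h-\tau$, since then $\dim\ker\mu_g\le h-\tau$ for general $g$.

Let $\epsilon(v)$ be the dimension of the cokernel of the map $\cG\to T$, $g\mapsto\mu_g(v)$. The fiber of $Z$ over $v$ has dimension at most $\dim\cG-\tau+\epsilon(v)$. We will cover the image of $Z$ in $H^0(E)$ by finitely many constructible sets $Y$ such that
\begin{equation}\label{goal}
\dim Y+\epsilon(v)\le h\quad\text{for all }v\in Y.
\end{equation}
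The set $Y=\{0\}$ satisfies \eqref{goal}, because $\tau\le h$.

Let $(g,v)\in Z$ with $v\ne0$. Write $v=fw$, where $f\in S_\delta$ has divisor $D$ and $w\in H^0(E(-\delta))$ vanishes nowhere. Note that $\delta\le e+2$. Contraction with $w$ gives an exact sequence
\[ 0\longrightarrow\Sym^2B^*\otimes L\longrightarrow\Sym^2N^*\otimes L\longrightarrow N^*\otimes L(-\delta)\longrightarrow0. \]
So the contractions of elements of $\cG$ with $v$ form a subspace of codimension at most $\eta(w)$ in $\Hom(N,L(-D))$. By Lemma \ref{local},
\begin{equation}\label{eps}
\epsilon(v)\le\lambda(D)+\eta(w).
\end{equation}

First consider those $v\in H^0(E_{>e})$ with $\eta(w)>0$. For them $\delta\le1$. Since $w$ has no zeros, the rank $q$ of $E_{>e}$ is at least $2$, and so $e\ge3$. The systems $J_{a_i}$ with $a_i\le e$ are base point free, whence $\lambda(D)\le q$. Therefore $\epsilon(v)\le q+4\le eq$. On the other hand, Lemma \ref{numerics} gives
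\[ h\ge\tau\ge\sum_{a_i>e}\gamma_{a_i}\ge h^0(E_{>e})+eq. \]
So these sections form a set satisfying \eqref{goal}.

For the remaining $v$ we use that $g\in\cG^\circ$. The components of $v$ vanish on $D$, so $v\in H^0(E_{\ge\delta})$. By nondegeneracy, $g(v,\cdot)$ is nonzero on some summand $\cO(a_i)$ with $a_i\ge\delta$. Its restriction to this summand is a form vanishing on $D$, and it lies in $J_{a_i}$ because $\mu_g(v)=0$. Thus $D$ belongs to one of the sets $\Delta$ of Lemma \ref{divisors}.

Let $Y$ consist of the remaining $v$ with given values of $\delta$, $i$, $r=r_i(D)$ and $k=\eta(w)$. Lemmas \ref{divisors} and \ref{global}, together with \eqref{eps}, give
\[ \dim Y\le r+h^0(E(-\delta))-k,\qquad \epsilon(v)\le h-h^0(E(-\delta))-r+k. \]
Adding these inequalities yields \eqref{goal}.
\end{proof}

\section{Cubic Hypersurfaces}

In this section $d=3$. Every cubic singular along $C$ contains the secant variety of $C$, so Bertini's theorem alone does not produce smooth examples. Theorem \ref{intro2} follows from the next statement by listing the bundles of type (II) with $e\le3$ and $e+2\le n\le2e$.

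\begin{theorem}\label{cubics}
Let $E$ be admissible. Then $\Sigma_E$ contains no smooth cubic if and only if $E$ has type (II), $e\le3$ and $n\le2e$.
\end{theorem}
\begin{proof}
For $n=3$ there is one admissible bundle for each $e$, and a smooth cubic surface contains both conics and twisted cubics. Assume $n\ge4$.

Let $Y$ be the union of the secant and tangent lines of $C$. It has dimension $\sigma=\min(e,3)$. We use two classical facts (see \cite[Section 1.3]{IK}): $Y\setminus C$ is smooth, and the ideal of $Y$ in $\Lambda$ is generated by the $3\times3$ minors of the Hankel matrix $(x_{i+j})_{0\le i\le2,\,0\le j\le e-2}$. For $e\le3$ there are no minors and $Y=\Lambda$.

The cubics in $\ker\phi$ are those singular along $C$, and they vanish on $Y$ by B\'ezout's theorem. They include the minors above, and the products of $x_j$, $j>e$, with quadrics containing $C$. Hence their base locus is $Y$, and their differentials span the conormal space of $Y$ at each point of $Y\setminus C$.

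For $F\in\Sigma_E$, let $B_F$ be the set of points of $Y\setminus C$ at which $F|_Y$ vanishes to order at least two. A general member of $F+\ker\phi$ is smooth along $C$, and it is smooth outside $Y$ by Bertini's theorem. It can be singular at a point of $Y\setminus C$ only if that point lies in $B_F$, and being singular there imposes $n-\sigma$ conditions. So a general member is smooth provided that
\begin{equation}\label{crit}
\dim B_F<n-\sigma.
\end{equation}

\emph{Type (II).} Here $\psi_F|_{N_1}=0$, so $F|_\Lambda$ is singular along $C$ and vanishes on $Y$. If $e\le3$, the cubic contains $\Lambda$. When $n\le2e$, the $c\le e$ derivatives $\partial F/\partial x_j$ with $j>e$ have a common zero on $\Lambda$, and this is a singular point.

If $n>2\sigma$, then \eqref{crit} holds. This leaves only $(e,n)=(4,6)$. There, a general member of $F+\ker\phi$ restricts on $\Lambda$ to a nonzero multiple of the Hankel determinant. It is therefore smooth along $Y\setminus C$, and hence smooth.

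\emph{Type (I).} Here $W\ne0$. With $\Psi$ as in \eqref{Psi}, Taylor expansion gives
\begin{equation}\label{lines}
\begin{aligned}
F(\alpha\nu(x)+\beta\nu(y))&=\alpha\beta(x-y)^2\big(\alpha\Psi(x,y)+\beta\Psi(y,x)\big),\\
F(\alpha\nu(x)+\beta\nu'(x))&=\beta^2\big(-\alpha\Psi(x,x)+\beta F(\nu'(x))\big).
\end{aligned}
\end{equation}
Consider the following open conditions on $\Psi\in W\otimes S_{e-2}$:
\begin{enumerate}[label=(\roman*)]
\item the curves $\Psi(x,y)=0$ and $\Psi(y,x)=0$ in $\P^1\times\P^1$ have finite intersection;
\item these curves have no common singular point, and $\Psi(x,x)$ has only simple zeros.
\end{enumerate}
For nonzero $f\in W$ and general $p\in S_{e-2}$, the tensor $f(x)p(y)$ satisfies (i). If $f$ is squarefree, it also satisfies (ii). Composing $\psi$ with automorphisms of $N_1$ preserves $\Phi_E$ and moves $\Psi$ through a dense subset of $W\otimes S_{e-2}$. By Theorem \ref{onto}, we may therefore choose $F\in\Sigma_E$ satisfying (i), and also (ii) if $W$ contains a squarefree form.

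A secant or tangent line through a point of $B_F$ meets $V(F)$ with multiplicity at least four, so it lies in $V(F)$. By (i) and \eqref{lines}, there are finitely many such lines. Thus $\dim B_F\le1$, which gives \eqref{crit} unless $n=4$ and $e\in\{3,4\}$.

If $B_F$ contains infinitely many points of one of these lines, then differentiating \eqref{lines} in $x$ and $y$ shows that (ii) fails. So (i) and (ii) together make $B_F$ finite, and \eqref{crit} holds. It remains to find $\psi\in\Phi_E$ such that $W$ contains a squarefree form, when $n=4$.

For $e=4$, the system $W$ is base point free, so its general member is squarefree. For $e=3$, the types are $(5,-1)$, $(4,0)$, $(3,1)$ and $(2,2)$. They are the kernels of the maps $\cO(5)^2\oplus\cO(3)\to\cO(9)$ given by
\[ (0,f_4;f_6),\qquad(sf_3,tf_3;f_6),\qquad(f_4,\tilde f_4;0),\qquad(f_4,\tilde f_4;f_6), \]
where the forms are general of the indicated degrees. In each case $W$ contains a squarefree form.
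\end{proof}

\begin{example}\label{plane}
Let $(e,n)=(2,5)$ and $E=\cO(4)\oplus\cO^2$. Then $\rho(E)=4$, and $E$ occurs on a smooth cubic. As in the proof above, any such cubic contains the plane of the conic. A general cubic fourfold contains no plane, so $R_E(X)$ is empty for general $X$.
\end{example}

\section{Quadric Hypersurfaces}

Now let $d=2$. Identify the linear forms on $\Lambda$ with $S_e$, and write a quadric as
\[ F=F_1(x_0,\dots,x_e)+\sum_{j>e}\ell_jx_j+F_2(x_{e+1},\dots,x_n),\qquad\ell_j\in S_e. \]
The polar form of $F_1$ is the symmetric tensor $dF_{\nu(x)}(\nu(y))\in S_e\otimes S_e$. It vanishes on the diagonal exactly when $F$ vanishes on $C$, and by symmetry it is then divisible by $(x-y)^2$. Hence $F_1\mapsto\Psi$ identifies the quadrics of $\Lambda$ containing $C$ with $\Sym^2S_{e-2}$, as is classical. Since $\psi_F=(\Psi;\ell_{e+1},\dots,\ell_n)$, the image of $\phi$ is the subspace
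\[ \Sym^2S_{e-2}\oplus S_e^c\ \subset\ (S_{e-2}\otimes S_{e-2})\oplus S_e^c=\Hom(N,L). \]

\begin{theorem}\label{quaddim}
For admissible $E$, the locus $\Sigma_E$ is smooth and irreducible of codimension $\tau(E)-\binom z2$ in $H^0(\cI_C(2))$.
\end{theorem}
\begin{proof}
Let $r=e-1-z$. To a map $\psi=(\Psi;\ell)$ with $\Psi$ of rank $r$, assign the pair $(W,\ell)\in\mathrm{Gr}(r,S_{e-2})\times S_e^c$. This is a locally trivial fibration whose fiber is open in $W\otimes S_{e-2}$. Two maps in the same fiber differ by an automorphism of $N_1$. So $\Phi_E$ is the preimage of a locally closed subvariety $\Omega$, which is smooth and irreducible by Lemma \ref{tangent}.

The symmetric elements of $\Phi_E$ form another locally trivial fibration over $\Omega$. Its fiber is the set of nondegenerate tensors in $\Sym^2W$. They therefore form a smooth irreducible variety, whose codimension in the image of $\phi$ is
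\[ \tau(E)+\left[\binom e2-\binom{r+1}2\right]-\left[(e-1)^2-r(e-1)\right]=\tau(E)-\binom z2. \]
The locus $\Sigma_E$ is the preimage of this variety under the linear map $\phi$.
\end{proof}

\begin{theorem}\label{quadrank}
Every quadric in $\Sigma_E$ has corank at least $h^1(E(-e))$, and equality holds for the general one.
\end{theorem}
\begin{proof}
The cone over $\Lambda$ is $S_e^*$, and $J_e=S_2W+\langle\ell_{e+1},\dots,\ell_n\rangle$. The polar form $(x-y)^2\Psi$ of $F_1$ lies in $S_2W\otimes S_e$. So all partial derivatives of $F$ vanish on $J_e^\perp\subset S_e^*$. By \eqref{J}, this space has dimension $h^1(E(-e))$, which gives the lower bound.

Since $\Sigma_E$ is irreducible, it remains to find one quadric attaining the bound. Fix $(W,\ell)\in\Omega$, and consider the linear system of quadrics
\[ F_1+\alpha\sum_{j>e}\ell_jx_j+F_2, \]
where $\Psi\in\Sym^2W$, $\alpha\in K$, and $F_2$ is arbitrary. A general member $F$ has $\alpha\ne0$ and $\Psi$ nondegenerate, so it lies in $\Sigma_E$. Let $\xi$ be a nonzero vector at which $F$ is singular. By Bertini's theorem, $\xi$ is in the base locus of the system. The members $x_j^2$, $j>e$, show that $\xi\in S_e^*$. The members with $\Psi=f\otimes f$ show that
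\[ \xi(fs^2)\,\xi(ft^2)=\xi(fst)^2\qquad\text{for all }f\in W. \]

Thus the image of the linear map $W\to S_2^*$, $f\mapsto\xi(f\,\cdot)$, lies in the cone over the smooth conic of evaluation functionals. It has dimension at most one. So there are $\theta\in W^*$ and a point $p$ of $\P^1$ such that $\xi(fq)=\theta(f)q(p)$ for all $f\in W$ and $q\in S_2$.

Since $\xi$ is a singular point, its contraction with the polar form of $F_1$ is zero. This reads
\[ (p-y)^2\,(\theta\otimes1)(\Psi)=0. \]
As $\Psi$ is nondegenerate, $\theta=0$, so $\xi$ annihilates $S_2W$. Finally, $\alpha\,\xi(\ell_j)=(\partial F/\partial x_j)(\xi)=0$ for $j>e$. Hence $\xi\in J_e^\perp$.
\end{proof}

Since $h^1(E(-e))=\sum_i\max(0,e-1-a_i)$, these two theorems give parts (a) and (b) of Theorem \ref{intro3}. Part (c) follows from Lemma \ref{fibers}, because all smooth quadrics are projectively equivalent.

\begin{remark}\label{correction}
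For $e=n$, and for bundles of type (II), Theorem \ref{quadrank} shows that the coranks in \cite[Theorem 1.6]{M} are optimal. For $e<n$, the bound stated in part (a) of that theorem leaves out the contribution of the summands denoted there by $\cO(e-b_j)$. For example, with $(e,n)=(4,5)$ and $E=\cO(6)^2\oplus\cO(2)$, it would give a smooth quadric. But $h^1(E(-4))=1$, so every quadric in $\Sigma_E$ is singular.
\end{remark}

\end{document}
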